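\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{indentfirst,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\square$\par\medskip}
\newcommand{\remark}{\medskip\par\noindent{\bf Remark.~~}}
\newcommand{\ex}{\operatorname{ex}}

\begin{document}

\title{A short proof of the Tur\'an theorem for odd wheels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $\ex(n,H)$ for the largest size of an $H$-free graph of order $n$, and
$g(n,H)$ for the largest number of edges that a $2$-edge-coloring of $K_n$ can
leave outside all monochromatic copies of $H$. The odd wheel $W_{2k+1}$ is the
join of a vertex and a cycle of length $2k$. For large $n$, Yuan found
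$\ex(n,W_{2k+1})$ by progressive induction and a long case analysis. We give a
short proof, which also yields all the extremal graphs and quotes only the
K\H{o}v\'ari--S\'os--Tur\'an and Erd\H{o}s--Gallai theorems. With Ramsey's
theorem, the same lemmas give Yuan's second result, that
$g(n,W_{2k+1})=\ex(n,W_{2k+1})$ for large $n$.
\end{abstract}

\section{Introduction}

A graph with no subgraph isomorphic to $H$ is called {\it $H$-free}. The largest
number of edges of such a graph on $n$ vertices is the {\it Tur\'an number}
$\ex(n,H)$, and the $H$-free graphs attaining it are {\it extremal}. Tur\'an
\cite{Turan} found the extremal graphs for cliques. The theorem of Erd\H{o}s,
Stone and Simonovits \cite{ESi,ESt} gives $\ex(n,H)$ up to $o(n^2)$ in terms of
the chromatic number of $H$, but exact values are known much less often.

The {\it wheel} $W_m$ consists of a cycle on $m-1$ vertices, the {\it rim}, and a
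further vertex, the {\it center}, adjacent to the whole rim. For even $m$ and
large $n$, its Tur\'an number is given by Simonovits' theorem on edge-critical
graphs \cite{Sim}. That theorem does not apply to odd wheels. The cases $W_5$ and
$W_7$ were studied by Dzido and Jastrz\k{e}bski \cite{DJ}, and the general case
was settled by Yuan \cite{Yuan}. To state the answer, put
\[
f(n,k)=
\begin{cases}
\max\left\{n_0n_1+\lfloor n_0/2\rfloor+\lfloor n_1/2\rfloor\right\}
   &\text{if } k=2,\\[1mm]
\max\left\{n_0n_1+\lfloor (k-1)n_0/2\rfloor+1\right\}
   &\text{if } k\geq 3,
\end{cases}
\]
where $n_0,n_1$ range over the non-negative integers with $n_0+n_1=n$.

\begin{theorem}[Yuan \cite{Yuan}]\label{main}
For every $k\geq2$ and all sufficiently large $n$,
\[
\ex(n,W_{2k+1})=f(n,k).
\]
The extremal graphs are exactly the members of the family $\mathcal K_n^k$
defined in Section~\ref{constructions}.
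\end{theorem}

\remark The bound $n_0n_1\leq\lceil n/2\rceil\lfloor n/2\rfloor$ is tight only
for the balanced split, and
$\lfloor n_0/2\rfloor+\lfloor n_1/2\rfloor$ equals $\lfloor n/2\rfloor$ unless
both $n_i$ are odd, when it is one less. Hence
\[
f(n,2)=\left(\left\lceil\frac n2\right\rceil+1\right)
\left\lfloor\frac n2\right\rfloor-
\begin{cases}1&\text{if } n\equiv2\pmod 4,\\ 0&\text{otherwise.}\end{cases}
\]
The formula for $k=2$ in the arXiv version of \cite{Yuan} omits the last term, so
Theorem~\ref{main} corrects it by one when $n\equiv 2\pmod 4$. As
$W_5=K_{1,2,2}$, this case also falls under the results of \cite{Sim} on complete
multipartite graphs (see \cite[Theorem 2]{ZWZZ}).

\medskip

Our purpose is to prove Theorem~\ref{main} more simply. The proof in \cite{Yuan}
uses progressive induction to reach a bipartition with internal degrees below
$k$. It then bounds the number of edges by a second induction, which leaves four
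exceptional cases and needs a further lemma with three cases. We use neither
induction. The partition comes from counting pairs of neighbors of a vertex, and
the case analysis is replaced by one estimate:
\begin{quote}
if one part spans at least two edges and has maximum degree $a$, then the other
part has average degree at most $k-1-a+o(1)$.
\end{quote}
Here $k\geq3$. The exception of a single edge accounts for the term $+1$ in
$f(n,k)$.

Several ingredients come from earlier work. The extremal family is that of
\cite{Yuan}, and so is the idea of applying the Erd\H{o}s--Gallai theorem in the
common neighborhood of a star. For a star with $a$ leaves, Yuan looks there for
$a$ paths on $k-a$ vertices, which complete a rim only for some values of $a$. We
look for two paths on $k-a+1$ vertices, which suffice whenever $2\leq a\leq k-1$.
Our overall plan is closest to that of Zhu, Wang, Zhang and Zhang \cite{ZWZZ} for
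the join of a vertex and a balanced tree. They delete vertices of small degree,
build a partition from one neighborhood, and bound the size of each part using a
star in the other. Their theorem does not cover wheels, and their partition
argument uses that every neighborhood spans $O(n)$ edges.

Now let $g(n,H)$ be the largest possible number of edges lying in no
monochromatic copy of $H$, over all $2$-edge-colorings of $K_n$. Keevash and
Sudakov \cite{KS} asked whether $g(n,H)=\ex(n,H)$ for large $n$, and proved this
for edge-critical graphs and for the $4$-cycle. The equality holds for many other
bipartite graphs \cite{LPS,Ma}, but fails in general \cite{YuanBlow,ZC}. The
following result is obtained in \cite{Yuan} by sketching a second progressive
induction. We derive it in full from the lemmas used for Theorem~\ref{main}.

\begin{theorem}[Yuan \cite{Yuan}]\label{MAIN}
For every $k\geq2$ and all sufficiently large $n$,
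\[
g(n,W_{2k+1})=\ex(n,W_{2k+1}).
\]
\end{theorem}

Section~\ref{constructions} contains the constructions and Section~\ref{lemmas}
the three lemmas for the upper bound. Theorems~\ref{main} and~\ref{MAIN} are
deduced in Sections~\ref{proof1} and~\ref{proof2}, respectively.

\section{Extremal graphs and colorings}\label{constructions}

We write $P_\ell$ for the path of order $\ell$. The {\it join} $G_0+G_1$ is the
disjoint union of $G_0$ and $G_1$ together with all edges between them. Let
$\mathcal K_n^k$ consist of the joins $G_0+G_1$ with $n$ vertices and $f(n,k)$
edges, where $G_i$ has order $n_i$, $n_0\geq n_1$, and
\begin{itemize}
\item if $k=2$, each $G_i$ has maximum degree at most $1$ and
$\lfloor n_i/2\rfloor$ edges;
\item if $k\geq3$, the graph $G_0$ is $P_{2k-1}$-free with maximum degree at most
$k-1$ and $\lfloor(k-1)n_0/2\rfloor$ edges, and $G_1$ has exactly one edge.
\end{itemize}

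\begin{proposition}\label{lower}
For $k\geq2$ and large $n$, the family $\mathcal K_n^k$ is non-empty and its
members are $W_{2k+1}$-free.
\end{proposition}

\begin{proof}
Existence is clear for $k=2$. For $k\geq 3$, the maximum defining $f(n,k)$ is
attained with $n/2\leq n_0\leq n/2+O(1)$, so we only need to build $G_0$ for
large $n_0$. Let $F$ be obtained from $K_{k+1}$ by deleting
$\lceil(k+1)/2\rceil$ edges that cover its vertices. If $k$ is odd, take a
disjoint union of copies of $K_k$ and $F$. If $k$ is even, take copies of $K_k$,
copies of the complement of a $(k+2)$-cycle, and at most one $F$. Every large
order can be obtained in this way. All degrees are $k-1$, except possibly for one
degree $k-2$, and each component has at most $2k-2$ vertices, as required.

Suppose that $k\geq3$ and that a member of $\mathcal K_n^k$ contains $W_{2k+1}$.
If the center is in $G_0$, then at most $k-1$ rim vertices are in $G_0$. They
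meet at most $2k-2$ rim edges, so two rim edges lie in $G_1$. If the center is in
$G_1$, then at most one rim vertex is in $G_1$, so $P_{2k-1}\subseteq G_0$. Both
are impossible. For $k=2$ the second argument applies to either side.
\end{proof}

Color a member of $\mathcal K_n^k$ blue and its complement red. No blue edge lies
in a monochromatic $W_{2k+1}$. Thus both $\ex(n,W_{2k+1})$ and $g(n,W_{2k+1})$
are at least $f(n,k)$ for large $n$.

\section{Lemmas for the upper bounds}\label{lemmas}

For a vertex set $X$, let $e(X)$ be the number of edges inside $X$, and let
$d_X(v)$ be the number of neighbors of $v$ in $X$. The minimum and maximum
degrees are denoted by $\delta$ and $\Delta$. Asymptotic notation refers to
$n\to\infty$ with $k$, $t$ and $c$ fixed, and all estimates are uniform over the
graphs and vertices concerned. Note that $W_{2k+1}\subseteq K_{1,k,k}$.

\subsection{Deleting vertices of small degree}

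The first step is standard.

\begin{lemma}\label{deletion}
Every graph $G$ with $n\geq 1$ vertices and at least $f(n,k)$ edges has an
induced subgraph $G'$ of order $m\geq\sqrt n$ with $\delta(G')\geq(m-1)/2$ and
$e(G')\geq f(m,k)+n-m$.
\end{lemma}

\begin{proof}
Adding $1$ to the smaller member of an optimal pair for $f(m-1,k)$ shows that
$f(m,k)-f(m-1,k)\geq(m-1)/2$. Hence deleting a vertex of degree less than
$(m-1)/2$ from a graph $G'$ of order $m$ raises the integer $e(G')-f(m,k)$ by at
least $1$. Start from $G$ and make such deletions as long as possible. The final
graph satisfies the last two inequalities, and $n-m\leq e(G')\leq m^2-m$ gives
$m\geq\sqrt n$.
\end{proof}

\subsection{Finding a partition}

\begin{definition}
{\rm A partition $V(G)=A\cup B$ of a graph of order $n$ is a
{\it $c$-partition} if $|A|,|B|\leq n/2+c$ and every vertex has at most $c$
non-neighbors in the opposite part.}
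\end{definition}

\begin{theorem}[K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}]\label{kst}
For fixed $t\geq 2$, we have $\ex(n,K_{t,t})=O(n^{2-1/t})$.
\end{theorem}

\begin{lemma}\label{partition}
Fix $t\geq2$ and let $n$ be large. Every $K_{1,t,t}$-free graph $G$ of order $n$
with $\delta(G)\geq(n-1)/2$ has a $2t$-partition.
\end{lemma}

\begin{proof}
Every neighborhood is $K_{t,t}$-free, so it spans $o(n^2)$ edges by
Theorem~\ref{kst}. Let $X$ consist of $\lfloor n/2\rfloor$ neighbors of some
vertex, and let $Y=V(G)\setminus X$. The number of edges between $X$ and $Y$ is
at least
\[
|X|(n-1)/2-2e(X)=|X||Y|-o(n^2).
\]
For any vertex $v$, a neighbor of $v$ in $X$ and a neighbor of $v$ in $Y$ form
either an edge inside the neighborhood of $v$ or one of the $o(n^2)$ non-edges
between $X$ and $Y$. Therefore
\[
d_X(v)\,d_Y(v)=o(n^2).
\]
So the smaller factor is $o(n)$, and the larger is $n/2-o(n)$ by the degree
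condition. Put $v$ in $A$ if $d_X(v)\leq d_Y(v)$, and in $B$ otherwise.

Each vertex of $A$ is adjacent to all but $o(n)$ vertices of $Y$, and each vertex
of $B$ to all but $o(n)$ vertices of $X$. Thus any $t+1$ vertices in the same
part have at least $t$ common neighbors. As $G$ is $K_{1,t,t}$-free, no vertex
has $t$ neighbors in its own part, so every vertex has more than $n/2-t$
neighbors in the opposite part. It follows that $n/2-t<|A|,|B|<n/2+t$, and that
every vertex has fewer than $2t$ non-neighbors in the opposite part.
\end{proof}

\subsection{Counting the edges inside the parts}

\begin{theorem}[Erd\H{o}s and Gallai \cite{EG}]\label{eg}
For $\ell\geq2$, every $P_\ell$-free graph has average degree at most $\ell-2$.
\end{theorem}

We find wheels by the following observation, in which a single vertex counts as
a path.
\begin{itemize}
\item[$(*)$] Let $x_1,\dots,x_d$ be distinct neighbors of $x$, where $d\geq2$. If
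the common neighborhood of $x,x_1,\dots,x_d$ contains disjoint paths
$Q_1,\dots,Q_d$ with $2k-d$ vertices in total, then
$x_1Q_1x_2Q_2\cdots x_dQ_dx_1$ is the rim of a $W_{2k+1}$ with center $x$.
\end{itemize}

\begin{lemma}\label{count}
Fix $k\geq2$ and $c\geq 0$, and let $n$ be large. If $G$ is a $W_{2k+1}$-free
graph of order $n$ with a $c$-partition $A\cup B$, then
\[
|A||B|+e(A)+e(B)\leq f(n,k).
\]
If in addition $e(G)=f(n,k)$, then $G\in\mathcal K_n^k$.
\end{lemma}

\begin{proof}
The common neighborhood of any $r$ vertices of one part contains all but at most
$rc$ vertices of the other. Since $G$ is $K_{1,k,k}$-free, the numbers
$a=\Delta(G[A])$ and $b=\Delta(G[B])$ are therefore at most $k-1$. For $k=2$ this
gives both assertions, so let $k\geq3$.

\medskip
\noindent{\bf Claim.} If $e(A)\geq2$, then $e(B)\leq(k-1-a)n/4+O(1)$.
\medskip

As $b\leq k-1$ and $|B|\leq n/2+c$, it suffices to delete $O(1)$ vertices from
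$G[B]$ so that the remaining graph has average degree at most $k-1-a$.

Suppose that $a\geq2$. Take a star with $a$ leaves in $G[A]$, and let $B'$ be the
common neighborhood of its vertices in $B$. Two disjoint copies of $P_{k-a+1}$ in
$G[B']$, together with $a-2$ further vertices of $B'$, would form $a$ disjoint
paths with
\[
2(k-a+1)+(a-2)=2k-a
\]
vertices, and $(*)$ would give a wheel. So deleting the vertices of at most one
copy of $P_{k-a+1}$ makes $G[B']$ free of this path, and Theorem~\ref{eg} gives
the required bound.

Suppose that $a=1$. Two edges of $G[A]$ and $k-3$ further vertices of $A$ form
$k-1$ disjoint paths with $k+1$ vertices. If $B'$ is the common neighborhood of
these vertices in $B$, then $(*)$ with $d=k-1$ gives $\Delta(G[B'])\leq k-2$.
This proves the claim.

\medskip

Put $n_0=\max\{|A|,|B|\}\geq n/2$. If each part spans at least two edges, then
\begin{equation}\label{two}
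e(A)+e(B)\leq (k-1)n_0/2 .
\end{equation}
This is immediate when $a+b\leq k-1$. When $a+b\geq k$, the claim applied in both
directions gives
\[
e(A)+e(B)\leq(2k-2-a-b)n/4+O(1)\leq(k-2)n/4+O(1),
\]
which implies \eqref{two} for large $n$. If instead some part spans at most one
edge, then the other spans at most $\lfloor(k-1)n_0/2\rfloor$. In either case
\begin{equation}\label{all}
e(A)+e(B)\leq\lfloor(k-1)n_0/2\rfloor+1,
\end{equation}
and the first assertion follows.

If $e(G)=f(n,k)$, then $G=G[A]+G[B]$ and \eqref{all} is an equality, so
\eqref{two} fails. Hence one part spans exactly one edge and the other spans
exactly $\lfloor(k-1)n_0/2\rfloor$ edges. The latter part has order $n_0$, since
its degrees are at most $k-1$ and $k\geq3$. It is $P_{2k-1}$-free, since
$W_{2k+1}\subseteq K_2+P_{2k-1}$. Thus $G\in\mathcal K_n^k$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof1}

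Let $n$ be large and let $G$ be an extremal graph of order $n$ for $W_{2k+1}$.
Then $e(G)\geq f(n,k)$ by Proposition~\ref{lower}. Take the subgraph $G'$ of
order $m\geq\sqrt n$ given by Lemma~\ref{deletion}. It is $K_{1,k,k}$-free, so it
has a $2k$-partition by Lemma~\ref{partition}. Lemma~\ref{count} now yields
\[
f(m,k)+n-m\leq e(G')\leq f(m,k).
\]
Hence $m=n$, $G'=G$ and $e(G)=f(n,k)$, and the same lemma gives
$G\in\mathcal K_n^k$. Conversely, every member of $\mathcal K_n^k$ is extremal by
Proposition~\ref{lower}.\hfill$\square$

\section{Proof of Theorem~\ref{MAIN}}\label{proof2}

\subsection{Lemmas on colorings}

Fix $k\geq2$ and a red/blue coloring of $K_n$. An edge is {\it NIM} if it lies in
no monochromatic $W_{2k+1}$. In particular, a monochromatic $K_{2k+1}$ has no NIM
edge. In this subsection $G$ is a spanning subgraph of $K_n$ all of whose edges
are NIM. A {\it red $G$-neighbor} of $v$ is a vertex joined to $v$ by a red edge
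of $G$, and similarly for blue. As in \cite{Yuan}, we use large monochromatic
cliques to control the colors of NIM edges.

\begin{theorem}[Ramsey \cite{Ramsey}]\label{ramsey}
For each $s$ there is an integer $R(s)$ such that any $R(s)$ vertices of a
red/blue complete graph include $s$ that span a monochromatic clique.
\end{theorem}

\begin{lemma}\label{clique}
Let $Z$ be the vertex set of a red clique.
\begin{itemize}
\item[(i)] Every vertex outside $Z$ has fewer than $2k$ red $G$-neighbors in $Z$.
\item[(ii)] Suppose that $|Z|\geq2k(c+2k)$. Let $U$ be a set of vertices outside
$Z$, each non-adjacent in $G$ to at most $c$ vertices of $Z$. Then any $2k$ or
fewer vertices of $U$ have at least $2k$ common blue $G$-neighbors in $Z$, and
$U$ contains no blue $K_{2k}$.
\end{itemize}
\end{lemma}

\begin{proof}
If (i) failed, an edge of $G$ would lie in a red $K_{2k+1}$. By (i), each vertex
of $U$ has all but at most $c+2k-1$ vertices of $Z$ as blue $G$-neighbors, which
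gives the first part of (ii). A blue $K_{2k}$ in $U$ would thus extend to a blue
$K_{2k+1}$ containing an edge of $G$.
\end{proof}

\begin{lemma}\label{nim}
If $n$ is large and $\delta(G)\geq(n-1)/2$, then $e(G)\leq f(n,k)$.
\end{lemma}

\begin{proof}
We first show that $G$ is $K_{1,t,t}$-free for $t=R(4k^2)$. Suppose that it
contains a copy with classes $\{v\},U_1,U_2$. By symmetry of the colors, we may
assume that $U_1$ contains a red clique $Z_1$ of order $4k^2$. Apply
Lemma~\ref{clique}(ii) to $Z_1$, with $c=0$ and $U=U_2\cup\{v\}$. It shows that
$U_2$ has no blue $K_{2k}$, so $U_2$ contains a red clique $Z_2$ of order $4k^2$.
By Lemma~\ref{clique}(i), we can choose $k$ blue $G$-neighbors of $v$ in $Z_2$.
These vertices and $v$ have at least $k$ common blue $G$-neighbors in $Z_1$. So
$G$ contains a blue $K_{1,k,k}$, and hence a blue $W_{2k+1}$, a contradiction.

By Lemma~\ref{partition}, $G$ has a $c$-partition $A\cup B$ with $c=2t$. Put
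$s=2k(c+2k)$. By Theorem~\ref{ramsey}, we can name the colors so that $A$
contains a red $K_s$. Lemma~\ref{clique}(ii) shows that $B$ has no blue $K_{2k}$.
Therefore $B$ contains a red $K_s$, and in turn $A$ has no blue $K_{2k}$.

Let $H$ be the spanning subgraph formed by the blue edges of $G$; it is
$W_{2k+1}$-free. The red $G$-neighbors of a vertex in the opposite part contain
no blue $K_{2k}$, and by Lemma~\ref{clique}(i) no red $K_{2k}$. So there are
fewer than $R(2k)$ of them, and $A\cup B$ is a $(c+R(2k))$-partition of $H$.

In the colored $K_n$, no vertex sends $k$ blue edges into its own part. Otherwise
the $k+1$ vertices involved and $k$ of their common $H$-neighbors would span a
blue $W_{2k+1}$ with its rim in $H$. Consequently every red edge inside a part
extends greedily to a red $K_{2k+1}$, and is not NIM. All edges of $G$ inside the
parts thus belong to $H$, and Lemma~\ref{count} applied to $H$ gives
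\[
e(G)\leq|A||B|+e(H[A])+e(H[B])\leq f(n,k).
\]
This proves the lemma.
\end{proof}

\subsection{Deduction of Theorem~\ref{MAIN}}

Let $n$ be large, take a coloring with $g(n,W_{2k+1})\geq f(n,k)$ NIM edges, and
let $G$ be the spanning subgraph they form. Let $G'$ and $m$ be given by
Lemma~\ref{deletion}. The edges of $G'$ remain NIM when the coloring is
restricted to $V(G')$, so Lemma~\ref{nim} gives
$f(m,k)+n-m\leq e(G')\leq f(m,k)$. Hence $m=n$, and by Theorem~\ref{main} we have
$g(n,W_{2k+1})=f(n,k)=\ex(n,W_{2k+1})$.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{DJ} T. Dzido and A. Jastrz\k{e}bski, Tur\'an numbers for odd wheels,
{\it Discrete Math.} {\bf 341} (2018), 1150--1154.

\bibitem{EG} P. Erd\H{o}s and T. Gallai, On maximal paths and circuits of graphs,
{\it Acta Math. Acad. Sci. Hungar.} {\bf 10} (1959), 337--356.

\bibitem{ESi} P. Erd\H{o}s and M. Simonovits, A limit theorem in graph theory,
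{\it Studia Sci. Math. Hungar.} {\bf 1} (1966), 51--57.

\bibitem{ESt} P. Erd\H{o}s and A. H. Stone, On the structure of linear graphs,
{\it Bull. Amer. Math. Soc.} {\bf 52} (1946), 1087--1091.

\bibitem{KS} P. Keevash and B. Sudakov, On the number of edges not covered by
monochromatic copies of a fixed graph, {\it J. Combin. Theory Ser. B} {\bf 90}
(2004), 41--53.

\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an, On a problem of
K. Zarankiewicz, {\it Colloq. Math.} {\bf 3} (1954), 50--57.

\bibitem{LPS} H. Liu, O. Pikhurko and M. Sharifzadeh, Edges not in any
monochromatic copy of a fixed graph, arXiv:1705.01997.

\bibitem{Ma} J. Ma, On edges not in monochromatic copies of a fixed bipartite
graph, arXiv:1605.09141.

\bibitem{Ramsey} F. P. Ramsey, On a problem of formal logic,
{\it Proc. London Math. Soc.} (2) {\bf 30} (1930), 264--286.

\bibitem{Sim} M. Simonovits, A method for solving extremal problems in graph
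theory, stability problems, in {\it Theory of Graphs (Tihany, 1966)}, Academic
Press, New York, 1968, 279--319.

\bibitem{Turan} P. Tur\'an, On an extremal problem in graph theory,
{\it Mat. Fiz. Lapok} {\bf 48} (1941), 436--452.

\bibitem{YuanBlow} L.-T. Yuan, Extremal graphs for edge blow-up of graphs,
arXiv:1908.02025.

\bibitem{Yuan} L.-T. Yuan, Extremal graphs for odd wheels,
{\it J. Graph Theory} {\bf 98} (2021), 691--707; arXiv:2001.02628.

\bibitem{ZC} X. Zhu and Y. Chen, Tur\'an number for odd-ballooning of trees,
arXiv:2207.11506.

\bibitem{ZWZZ} X. Zhu, X. Wang, Y. Zhang and F. Zhang, Tur\'an problems for
suspension of a balanced tree, arXiv:2503.05166.

\end{thebibliography}

\end{document}
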